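\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bCp}{\mathbb C^+}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sep}[1]{\left\langle #1\right\rangle_{\rm sep}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{The sharp bounds on the moments of multisolitons for the Korteweg--de Vries equation and their extension to soliton gases}
\author{Claude}
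\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the moments $\int dx\,u^p$ of the $N$-soliton solutions to the Korteweg--de Vries equation. The study of two solitons and numerical experiments with many solitons have indicated that, in any interaction, the third and fourth moments fall below their values for separated solitons. We prove this for every $N\ge2$, every configuration of the solitons, and every real $p>2$. More generally, separated solitons maximize $\int dx\,u\,f(u)$ for every convex function $f$. The result follows from a sharp reverse Lieb--Thirring inequality of order $3/2$ for reflectionless potentials. Combined with the classical Lieb--Thirring inequality, it gives the optimal upper and lower bounds on the moments of all orders $p>0$. The same bounds are established, in terms of the density of states, for stationary ergodic soliton gases of bounded amplitude and arbitrary density. The main step is a pointwise lower bound on a conserved density, which is proved with the help of the complex Burgers equation and a subharmonicity argument.
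\end{abstract}

\section{Introduction}
\label{section1}

This paper is concerned with the effect of soliton interactions on the distribution of the values of a solution to the Korteweg--de Vries (KdV) equation
\begin{equation}
\label{1.1}
u_t+6uu_x+u_{xxx}=0,\qquad x\in\bR.
\end{equation}
At each time, an $N$-soliton solution $u$ is a reflectionless potential for the Schr\"odinger operator $-d^2/dx^2-u$, with bound-state energies $-\kappa_1^2,\dots,-\kappa_N^2$ that do not depend on $t$. As $t\to\pm\infty$ the solution separates into translates of the solitons $u_{\kappa_1},\dots,u_{\kappa_N}$, where
\begin{equation*}
u_\kappa(x):=2\kappa^2\sech^2(\kappa x).
\end{equation*}
For $p>0$ we compare the moment of the solution with the moment of the separated solitons, namely
\begin{equation*}
\mu_p(t):=\int_{\bR}dx\,u(x,t)^p,\qquad
\mu_p^{\rm sep}:=\sum_{j=1}^N\int_{\bR}dx\,u_{\kappa_j}(x)^p,
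\end{equation*}
and we determine the optimal bounds on their ratio. The moments $\mu_1$ and $\mu_2$ are conserved, whereas the other moments vary when the solitons interact.

The question arises in the theory of soliton gases, which goes back to Zakharov \cite{Z1971} and is surveyed in \cite{S2023}. In that theory a random field of solitons is described by its density of states, and one wants to infer from it the statistics of the wave field. The third and fourth moments are of particular interest because they determine the skewness and the kurtosis, which are the usual indicators of large waves. El \cite{E2016} expressed the first two moments of a gas of any density in terms of its density of states. He pointed out that results on the skewness and the kurtosis were available for a rarefied gas \cite{DP2014}, and he proposed the statistics of a dense gas as a further problem.

Pelinovsky, Shurgalina, Sergeeva, Talipova, El, and Grimshaw \cite{P2013} found that $\mu_3$ and $\mu_4$ drop during the collision of two solitons. Slunyaev and Tarasova \cite{ST2022,TS2022} computed collisions of several tens of solitons with high precision, and they observed the drop in every case. From a small-dispersion argument they predicted that, for integer $p$, the ratio $\mu_p(t)/\mu_p^{\rm sep}$ goes down to $p\,2^{1-p}$ in the densest collisions. To our knowledge, it has remained unproved that an interaction of an arbitrary number of solitons can never raise a higher moment above $\mu_p^{\rm sep}$. What is known for all $N$ is the bound $u\le 2\max_j\kappa_j^2$ \cite{L1985,M1991}, which corresponds to $p=\infty$.

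We show that, for every $N$-soliton solution and at every time,
\begin{equation}
\label{1.2}
p\,2^{1-p}\le\frac{\mu_p(t)}{\mu_p^{\rm sep}}\le1,\qquad p\in(0,1]\cup[2,+\infty),
\end{equation}
and that both inequalities are reversed when $1\le p\le2$. None of the constants can be improved. If $N\ge2$ and $p\ne1,2$, then the ratio is never equal to $1$. These statements are consequences of the inequalities
\begin{equation}
\label{1.3}
\int_{\bR}dx\,u\,(u-2a)_+\le\frac{16}{3}\sum_{j=1}^N(\kappa_j^2-a)_+^{3/2}\le\int_{\bR}dx\,(u-a)_+^2,\qquad a\ge0,
\end{equation}
where $y_+:=\max\{y,0\}$. The first inequality in \eqref{1.3} is our main result. For a single soliton it is an equality for all $a$. It implies that separated solitons maximize $\int dx\,u\,f(u)$ for every convex $f$. We prove it also for stationary ergodic soliton gases. Consequently, the higher moments computed as if the gas were rarefied are rigorous upper bounds at every density.

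The second inequality in \eqref{1.3} is not new. It is the sharp Lieb--Thirring inequality of order $3/2$ \cite{GGKM1974,LT1976}, and the constant $p\,2^{1-p}$ in \eqref{1.2} follows from it by integrating in $a$ in the manner of Aizenman and Lieb \cite{AL1978}. For general potentials of one sign, reverse Lieb--Thirring inequalities are known for the order $1/2$ \cite{GGM1978,S1978} and for lower orders \cite{DR2007}. They fail for higher orders, as is seen from narrow wells with a fixed integral. Hence the first inequality in \eqref{1.3} depends in an essential way on the absence of reflection.

Our proof draws on several earlier ideas. We add the bound states to the zero potential by means of a Gram matrix, following Kay and Moses \cite{KM1956}. We use Marchenko's representation of the Weyl functions of a reflectionless potential \cite{M1991,HMR2016}, and we use the identity of Kotani \cite{K1984} obtained from the imaginary part of the Riccati equation. The work closest to ours in technique is the recent proof by OpenAI \cite{O2026} of the one-dimensional Lieb--Thirring conjecture, which followed the proof by Read and Schulz \cite{RS2026} for the sum of the eigenvalues. From \cite{O2026} we take the device of integrating over $s$ a function of a matrix pencil $K^2-2sB+s^2$, where $B$ moves between $-K$ and $K$. The comparison argument in \cite{O2026} uses the operator concavity of certain power functions. For \eqref{1.3} we need the function $\lambda\mapsto(a-\lambda)_+^{1/2}$, which is neither concave nor convex. The new ingredient is Theorem~\ref{theorem5.5}, which provides the comparison for that function.

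The remaining sections have the following content. In Section~\ref{section2} we associate with a reflectionless potential a family of positive measures $\sigma_x$. In Section~\ref{section3} we introduce a notation that covers both the multisolitons and the soliton gases, and we compute the averages that we need. In Section~\ref{section4} we construct from $\sigma_x$ a nonnegative density whose average depends only on the density of states. In Section~\ref{section5} we prove the pointwise lower bound on that density. In Section~\ref{section6} we deduce \eqref{1.2}, \eqref{1.3}, and their counterparts for gases, and we give the examples showing that the constants are optimal.

\section{The reflectionless potentials}
\label{section2}

This section contains the facts about reflectionless potentials that we use. They are known in various forms \cite{KM1956,GGKM1974,M1991,HMR2016}, and we include their short proofs. In Sections~\ref{section2} and \ref{section3} a prime denotes the $x$-derivative. We write $\bCp$ for the open upper half plane.

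Let $\kappa_1,\dots,\kappa_N$ be distinct positive numbers, let $K$ be the diagonal matrix with those entries, and let $R\ge\max_j\kappa_j$. Let $\phi(x)$ be the column vector with the entries $\alpha_je^{-\kappa_jx}$, where $\alpha_j>0$. By adding the bound states at $-\kappa_j^2$ to the zero potential we obtain the reflectionless potential
\begin{equation}
\label{2.1}
u(x):=2\left(\log\det[I+G(x)]\right)'',\qquad G(x):=\int_x^\infty dy\,\phi(y)\,\phi(y)^T.
\end{equation}
The $N$-soliton solutions to \eqref{1.1} are given by \eqref{2.1} with $\alpha_j$ replaced by $\alpha_je^{4\kappa_j^3t}$. Our bounds hold for all $\alpha_j$, and hence we suppress the time. We define
\begin{equation*}
\Gamma:=(I+G)^{-1},\qquad B:=K^{1/2}(2\Gamma-I)K^{1/2},\qquad v:=\sqrt2\,K^{1/2}\,\Gamma\phi.
\end{equation*}
The real symmetric matrix $B(x)$ and the vector $v(x)$ have the following properties.

\begin{proposition}
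\label{proposition2.1}
Let $u$ be the potential in \eqref{2.1}.
\begin{enumerate}
\item We have $B'=vv^T=K^2-B^2$, $\ v'=-Bv$, and $u=2|v|^2$.
\item We have $-K\le B(x)\le K$ and $0<u(x)\le2R^2$. As $x\to\pm\infty$, we have $B(x)\to\pm K$ and $u(x)\to0$.
\item If $N\ge2$, then there is no $x$ at which $v(x)$ is an eigenvector of $B(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $-G'=\phi\phi^T=KG+GK$ and $\Gamma G=G\Gamma=I-\Gamma$. Hence
\begin{equation*}
\Gamma'=\Gamma\phi\phi^T\Gamma=\Gamma K+K\Gamma-2\,\Gamma K\Gamma,
\end{equation*}
which is equivalent to $B'=vv^T=K^2-B^2$. Since $\phi'=-K\phi$, we get $(\Gamma\phi)'=(I-2\Gamma)K\Gamma\phi$, which is $v'=-Bv$. Moreover,
\begin{equation*}
\left(\log\det[I+G]\right)'=-2\tr[K(I-\Gamma)]=\tr B-\tr K,
\end{equation*}
and so $u=2\tr B'=2|v|^2$. This proves (a).

The matrix $G(x)=e^{-xK}G(0)\,e^{-xK}$ is positive definite. Thus $0<\Gamma<I$, $\Gamma(-\infty)=0$, and $\Gamma(+\infty)=I$, which gives the assertions on $B$ in (b). The assertions on $u$ follow from $v\ne0$ and $vv^T=K^2-B^2$.

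For (c), suppose that $Bv=bv$ at some point. Then $K^2v=(b^2+|v|^2)v$ there, so that only one component of $v$ is nonzero. Any other component satisfies $v_j=0$ and $v_j'=-bv_j=0$ at that point. By (a) we have $v''=(K^2-u)v$, and hence $v_j\equiv0$. This is impossible because (a) and (b) give $\int_{\bR}dx\,v_j^2=2\kappa_j$.
\end{proof}

Let $\mathcal R(R)$ be the closure, with respect to locally uniform convergence, of the set of the potentials \eqref{2.1} with $N$ arbitrary and $\max_j\kappa_j\le R$. This class was studied in \cite{L1985,M1991,K2008}. It is invariant under translations, and its elements satisfy $0\le u\le2R^2$. For $u\in\mathcal R(R)$ we use $\mathfrak m(\lambda)$ to denote the Weyl function $\psi'(0)/\psi(0)$, where $\psi$ is the solution to $-\psi''-u\psi=\lambda\psi$ that is square integrable at $+\infty$. The next proposition is Marchenko's representation of that function.

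\begin{proposition}
\label{proposition2.2}
Let $u\in\mathcal R(R)$.
\begin{enumerate}
\item There is exactly one family $\{\sigma_x\}_{x\in\bR}$ of positive measures on $[-R,R]$ such that $\sigma_x$ has the mass $u(x)/2$ and the function $h(z,x):=\int d\sigma_x(b)/(b-z)$ satisfies
\begin{equation}
\label{2.2}
h'=-u-2zh-h^2,\qquad z\in\bC\setminus[-R,R].
\end{equation}
\item The measure $\sigma_0$ is a weakly continuous function of $u$, and $\sigma_x$ is the measure $\sigma_0$ associated with $u(\cdot+x)$.
\item For $z\in\bCp$ with $\re z<0$ we have $z+h(z,0)=\mathfrak m(-z^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a family as in (a) is given. By \eqref{2.2}, the function $\psi(x):=\exp\int_0^xdy\,[z+h(z,y)]$ solves $-\psi''-u\psi=-z^2\psi$. For real $z<-3R$ we have $|h|\le R/2$, and so $\psi$ decays exponentially at $+\infty$. Since $u$ is bounded, such a solution is unique up to a factor. This determines $h(z,x)$ for $z<-3R$, and hence it determines $\sigma_x$. It also yields (c) by analytic continuation.

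If $u$ is given by \eqref{2.1}, let $\sigma_x$ be the spectral measure of $B(x)$ for the vector $v(x)$, so that $h=v^T(B-z)^{-1}v$. By Proposition~\ref{proposition2.1} this measure has the required support and mass, and
\begin{equation*}
h'=-2\,v^TB(B-z)^{-1}v-h^2=-u-2zh-h^2.
\end{equation*}
Now let $u_l\to u$ in $\mathcal R(R)$, where each $u_l$ has a family as in (a). The functions $h_l(z,x)$ are locally uniformly bounded, and by \eqref{2.2} and analyticity so are their first derivatives. Along a subsequence they converge locally uniformly, and then the measures converge weakly for each $x$. The limit is a family as in (a) for $u$. Together with the uniqueness, this proves (a) and (b).
\end{proof}

\section{The averages and the density of states}
\label{section3}

We treat the following two cases at the same time. In each of them we have an average $\av{\cdot}$ and a finite positive measure $n$ on $(0,+\infty)$, which we call the density of states.

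\medskip
\noindent\emph{Case I, a multisoliton.} The potential $u$ is given by \eqref{2.1}. We let $\av g:=\int_{\bR}dx\,g(x)$, and $n$ is the sum of the unit masses at $\kappa_1,\dots,\kappa_N$.

\medskip
\noindent\emph{Case II, a soliton gas.} The potential $u$ is a random element of $\mathcal R(R)$ whose law is invariant and ergodic under translations. We let $\av g$ be the expectation of $g(0)$. The measure $n$ is defined by $n((\kappa,+\infty)):=\mathcal N(-\kappa^2)$, where $\mathcal N$ is the integrated density of states of $-d^2/dx^2-u$. Thus $n$ counts the solitons per unit length, as in \cite{E2016}.

\medskip
In both cases $\av\cdot$ is the integral with respect to a positive measure. We will use the equality $\av{g'}=0$ for certain functions $g(x)$ of $\sigma_x$ that are bounded together with $g'$. In Case~II it holds by stationarity. In Case~I it holds because the functions in question tend to zero as $x\to\pm\infty$ and satisfy $|g'|\le\text{const}\cdot u$.

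In Case~II we need one standard result, which is due to Johnson and Moser \cite{JM1982}; see \cite{K1984,PF1992} for the ergodic setting. For a bounded stationary ergodic potential, the function $\im\av{\mathfrak m(\lambda)}$ extends continuously from $\bCp$ to the real axis, where it equals $\pi\mathcal N(\lambda)$.

For a finite positive measure $\sigma$ with compact support we define
\begin{equation}
\label{3.1}
h(z):=\int\frac{d\sigma(b)}{b-z},\qquad
m(s,k):=\frac{\im h(s+ik)}{k}=\int\frac{d\sigma(b)}{(b-s)^2+k^2},\qquad s\in\bR,\quad k>0.
\end{equation}
Inside an average it is understood that $\sigma=\sigma_x$. In the next proposition, (b) consists of the first two trace formulas and (c) is a form of Kotani's identity \cite{K1984}.

\begin{proposition}
\label{proposition3.1}
The following hold in Cases~I and II.
\begin{enumerate}
\item The measure $n$ is supported in $(0,R]$, and for every continuous function $g$ we have
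\begin{equation*}
\av{\int d\sigma(b)\,g(b)}=\int dn(\kappa)\int_{-\kappa}^\kappa db\,g(b).
\end{equation*}
\item We have $\av u=4\int dn(\kappa)\,\kappa$ and $\av{u^2}=\frac{16}{3}\int dn(\kappa)\,\kappa^3$.
\item For $s\ne0$ and $k>0$ we have
\begin{equation}
\label{3.2}
\av{\frac{m(s,k)}{1+m(s,k)}}=\int dn(\kappa)\int_{-\kappa}^\kappa\frac{db}{(s-b)^2+\kappa^2-b^2+k^2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In Case~I, Proposition~\ref{proposition2.1} gives $(\tr B^{l+1})'=(l+1)\int d\sigma_x(b)\,b^l$ for $l\ge0$. By integrating over $x$ we get (a) for polynomials, and hence for all continuous $g$.

In Case~II, let $z>3R$ and $D:=2z+h(z,x)-h(-z,x)$, so that $D>0$. From \eqref{2.2} we get $(\log D)'=-h(z,x)-h(-z,x)$. Hence $\av{h(z)}$ is odd, which means that the measure $\av\sigma$ is even. By Proposition~\ref{proposition2.2}(c) and the result of Johnson and Moser, $\im\av{h(z)}$ is continuous in the closed second quadrant and equals $\pi\mathcal N(-b^2)$ at $z=b\le0$. By symmetry the same is true in the closed upper half plane for all real $b$. The Stieltjes inversion formula now shows that $\av\sigma$ has the density $\mathcal N(-b^2)=n((|b|,+\infty))$. Since $\av\sigma$ is supported in $[-R,R]$, this proves (a).

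The first equality in (b) is (a) with $g=1$. The coefficient of $z^{-2}$ in the expansion of \eqref{2.2} at infinity yields
\begin{equation*}
\left(\int d\sigma_x(b)\,b\right)'=\frac{u^2}{4}-2\int d\sigma_x(b)\,b^2.
\end{equation*}
By averaging and using (a) with $g=b^2$, we obtain the second equality in (b).

The imaginary part of \eqref{2.2} at $z=s+ik$ is $m'=-2sm-2(1+m)\re h$, that is,
\begin{equation*}
\frac{s\,m}{1+m}=-\re h-\frac12\left(\log(1+m)\right)'.
\end{equation*}
By (a), the average of the right-hand side is
\begin{equation*}
\frac12\int dn(\kappa)\,\log\frac{(s+\kappa)^2+k^2}{(s-\kappa)^2+k^2}
=s\int dn(\kappa)\int_{-\kappa}^\kappa\frac{db}{s^2-2sb+\kappa^2+k^2},
\end{equation*}
and (c) follows.
\end{proof}

\section{The conserved density}
\label{section4}

We now combine the identities \eqref{3.2} for all $s$ and $k$ into one identity that involves a cutoff at a given level $a$. In this section and the next one, $\sigma$ is any positive measure with compact support and finite mass $M$, and $h$ and $m$ are as in \eqref{3.1}. We assume that $M>0$, because everything vanishes when $M=0$. For $\sigma=\sigma_x$ we have $M=u(x)/2$.

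Let $T_s$ be the nonnegative operator on $L^2(\sigma)$ given by $(T_sg)(b):=(b-s)^2g(b)+\int d\sigma\,g$. For a multisoliton it corresponds to the matrix $(B-s)^2+vv^T=K^2-2sB+s^2$, which has the form of the pencil used in \cite{O2026}. Let $\nu_s$ be the spectral measure of $T_s$ for the constant function $1$. The resolvent formula for a rank-one perturbation gives
\begin{equation*}
\int\frac{d\nu_s(\lambda)}{\lambda+k^2}=\frac{m(s,k)}{1+m(s,k)}.
\end{equation*}
In particular, $\nu_s$ depends continuously on $s$ and $\sigma$, which ensures the measurability of the quantities below. For $a>0$ and $k>0$ we define
\begin{equation*}
\rho(a):=\frac2\pi\int_{\bR}ds\int d\nu_s(\lambda)\,(a-\lambda)_+^{1/2},\qquad
\Phi(k):=\frac1\pi\int_{\bR}ds\,\frac{m(s,k)}{1+m(s,k)}.
\end{equation*}
Since $\int_{\bR}ds\,m(s,k)=\pi M/k$, we have $\Phi(k)\le M/k$. Hence the measure $\int ds\,\nu_s$ is locally finite, and $\rho$ is finite, nonnegative, nondecreasing, and continuous.

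For a nonnegative function $g$ on $(0,+\infty)$ we let
\begin{equation*}
\cS[g](k):=\frac34\int_0^\infty\frac{da\,g(a)}{(a+k^2)^{5/2}},\qquad k>0.
\end{equation*}
As a function of $k^2$, this is a constant multiple of the Laplace transform of $y^{3/2}\int_0^\infty da\,e^{-ya}g(a)$. Therefore, when $\cS[g]$ is finite, it determines $g$ almost everywhere. For $y\ge0$ the beta integral gives
\begin{equation}
\label{4.1}
\cS[1]=\frac{1}{2k^3},\qquad
\cS[(a-y)_+^{1/2}]=\frac{1}{2(y+k^2)},\qquad
\cS[(a-y)_+]=\frac{1}{\sqrt{y+k^2}}.
\end{equation}

The next proposition shows in particular that $\rho(a)$ is a conserved density.

\begin{proposition}
\label{proposition4.1}
The functions $\rho$ and $\Phi$ have the following properties.
\begin{enumerate}
\item We have $\cS[\rho]=\Phi$.
\item If $\sigma$ is not a point mass, then $\Phi(k)>M/\sqrt{M+k^2}$.
\item The function
\begin{equation}
\label{4.2}
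L(k):=\frac1\pi\int_k^\infty d\tau\,\tau\int_{\bR}ds\,\frac{m(s,\tau)^2}{1+m(s,\tau)},\qquad k>0,
\end{equation}
is finite and satisfies $dL/dk=k\,\Phi(k)-M$. Moreover, $k\,L(k)\to M^2/2$ as $k\to+\infty$.
\item In Cases~I and II, for every $a>0$ we have
\begin{equation}
\label{4.3}
\av{\rho(a)}=\int dn(\kappa)\int_{-\kappa}^\kappa db\,(a-\kappa^2+b^2)_+.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from the second equality in \eqref{4.1} and Tonelli's theorem. For (b), we apply Jensen's inequality to the strictly concave function $y/(1+y)$ and the probability measure $\sigma/M$. This gives
\begin{equation*}
\frac{m(s,k)}{1+m(s,k)}\ge\int\frac{d\sigma(b)}{(b-s)^2+k^2+M},
\end{equation*}
with strict inequality when $s$ lies to the right of the support of $\sigma$. By integrating over $s$ we get (b).

For (c), we note that $0<m\le M/k^2$ and
\begin{equation*}
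\frac k\pi\int_{\bR}ds\,m(s,k)^2=\iint\frac{2\,d\sigma(b_1)\,d\sigma(b_2)}{4k^2+(b_1-b_2)^2}=\frac{M^2}{2k^2}\left[1+o(1)\right],\qquad k\to+\infty.
\end{equation*}
Hence $L$ is finite and has the stated asymptotics. The formula for $dL/dk$ follows from $m^2/(1+m)=m-m/(1+m)$.

Finally, by integrating \eqref{3.2} over $s$ we obtain
\begin{equation*}
\av{\Phi(k)}=\int dn(\kappa)\int_{-\kappa}^\kappa\frac{db}{\sqrt{\kappa^2-b^2+k^2}}.
\end{equation*}
By (a) and \eqref{4.1}, the two sides of \eqref{4.3} have the same finite transform $\cS$, and so they agree for almost every $a$. The left-hand side is nondecreasing and the right-hand side is continuous. Therefore they agree for every $a$, and (d) is proved.
\end{proof}

\section{The pointwise lower bound on the density}
\label{section5}

If $\sigma$ is a point mass, then $\rho(a)=M(a-M)_+$. In this section we show that every other measure with the mass $M$ gives a value that is at least as large. We deduce this from the fact that the function $L$ in \eqref{4.2} has an analytic continuation to the right half plane with a nonnegative real part. That fact is not visible in \eqref{4.2}. We therefore derive a second formula for $L$, in which $h$ is deformed by the complex Burgers equation. From now on a prime denotes the derivative of a function of one variable, and a variable used as a subscript on $w$, $\omega$, $\xi$, $\eta$, $P$, or $A$ denotes a partial derivative.

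The deformation is given by Pastur's equation \cite{P1972}, which describes the free convolution with a semicircle law \cite{B1997}. We need only the following elementary properties.

\begin{proposition}
\label{proposition5.1}
For $c\ge0$ and $z\in\bCp$, the equation $\omega=z+c\,h(\omega)$ has exactly one solution $\omega\in\bCp$. Let $w(c,z):=h(\omega)$.
\begin{enumerate}
\item The function $w$ is smooth, is analytic in $z$, and satisfies $w_c=w\,w_z$ and $w(0,z)=h(z)$.
\item We have $w(c,z)=-M/z+O(|z|^{-2})$ as $|z|\to\infty$, uniformly when $c$ is bounded and $\im z$ is bounded away from zero.
\item We have $w(c,z)=\int d\sigma^c(b)/(b-z)$ for a positive measure $\sigma^c$ with the mass $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\omega\mapsto z+c\,h(\omega)$ sends the compact convex set defined by $\im\omega\ge\im z$ and $|\omega-z|\le cM/\im z$ into itself. Hence it has a fixed point in that set. By taking imaginary parts we see that any solution in $\bCp$ satisfies
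\begin{equation}
\label{5.1}
c\int\frac{d\sigma(b)}{|b-\omega|^2}=1-\frac{\im z}{\im\omega}<1.
\end{equation}
Two distinct solutions would satisfy $c\int d\sigma(b)\,(b-\omega_1)^{-1}(b-\omega_2)^{-1}=1$, which is excluded by \eqref{5.1} and the Cauchy--Schwarz inequality. From \eqref{5.1} we also have $|c\,h'(\omega)|<1$. The implicit function theorem then gives $\omega_z=1/(1-c\,h'(\omega))$ and $\omega_c=h(\omega)\,\omega_z$, which proves (a). Part (b) follows from $|\omega-z|\le cM/\im z$. Since $w(c,\cdot)$ maps $\bCp$ into itself, (c) follows from (b) and the Herglotz representation theorem.
\end{proof}

From (c) we have $0<\im w(c,s+i\tau)\le M/\tau$ and $\int_{\bR}ds\,\im w(c,s+i\tau)=\pi M$, and hence
\begin{equation}
\label{5.2}
\int_{\bR}ds\,[\im w(c,s+i\tau)]^2\le\frac{\pi M^2}{\tau},\qquad\tau>0.
\end{equation}
Let $\Psi(c,\zeta)$ be the analytic function of $\zeta\in\bC\setminus(-\infty,-1]$ given by
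\begin{equation}
\label{5.3}
\Psi(c,\zeta):=\int_0^\zeta dy\,(\zeta-y)\left(c+\frac{1}{1+y}\right)^2.
\end{equation}
The second formula for $L$ is as follows.

\begin{proposition}
\label{proposition5.2}
For $k>0$ we have
\begin{equation}
\label{5.4}
L(k)=\frac{2k^2}{\pi}\int_0^\infty\frac{dc}{(1+c)^3}\int_{\bR}ds\,\Psi(c,\zeta(c,s,k)),
\end{equation}
where
\begin{equation}
\label{5.5}
\zeta(c,s,k):=\int\frac{(1+c)\,d\sigma^c(b)}{(b-s)^2+(1+c)^2k^2}.
\end{equation}
\end{proposition}

\begin{proof}
For independent variables $c\ge0$, $k>0$, and $\eta\ge0$, let
\begin{equation*}
\gamma:=\frac{1}{1+c}\left(c+\frac{k}{k+\eta}\right)=1-\frac{\eta}{(1+c)(k+\eta)},
\end{equation*}
so that $0<\gamma\le1$. We define $P(c,k,\eta)$ and $A(c,k,\eta)$ by
\begin{equation*}
P_{\eta\eta}=\frac{\gamma^2}{1+c},\qquad A_{\eta\eta}=\frac{\gamma^2}{k+\eta},\qquad
P=P_\eta=A=A_\eta=0\ \text{ at }\eta=0.
\end{equation*}
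Then we have
\begin{equation}
\label{5.6}
P=\frac{k^2\,\Psi(c,\eta/k)}{(1+c)^3},\qquad A(0,k,\eta)=\frac{\eta^2}{2(k+\eta)},
\end{equation}
\begin{equation}
\label{5.7}
0\le P\le\frac{\eta^2}{2(1+c)},\qquad 0\le A\le\frac{\eta^2}{2k}.
\end{equation}
The two functions are related by
\begin{equation}
\label{5.8}
A_c=P_k,\qquad (k+\eta)A_\eta-A=(1+c)P_\eta.
\end{equation}
Indeed, both sides of the first equality vanish at $\eta=0$ together with their first $\eta$-derivatives, and both have the second $\eta$-derivative $2\gamma\eta\,(1+c)^{-2}(k+\eta)^{-2}$. Both sides of the second equality vanish at $\eta=0$ and have the $\eta$-derivative $\gamma^2$.

Next we write $w(c,s+i\tau)=\xi+i\eta$, where $\xi$ and $\eta$ are real functions of $(c,s,\tau)$. Proposition~\ref{proposition5.1}(a) and the Cauchy--Riemann equations give
\begin{equation}
\label{5.9}
\eta_c=(\xi\eta)_s,\qquad\eta_\tau=\xi_s.
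\end{equation}
We evaluate $\xi$ and $\eta$ at $\tau=(1+c)k$ and insert this $\eta$ in $P$ and $A$, which become functions of $(c,s,k)$. Using \eqref{5.9} and then \eqref{5.8}, for their total derivatives we get
\begin{equation}
\label{5.10}
\begin{split}
\frac{dA}{dc}&=A_c+A_\eta\,(\eta_c+k\,\eta_\tau)
=A_c+\left[(k+\eta)A_\eta-A\right]\xi_s+\frac{d(\xi A)}{ds}\\
&=P_k+(1+c)P_\eta\,\eta_\tau+\frac{d(\xi A)}{ds}
=\frac{dP}{dk}+\frac{d(\xi A)}{ds}.
\end{split}
\end{equation}
Let $X(c,k):=\int_{\bR}ds\,P$ and $Y(c,k):=\int_{\bR}ds\,A$. By \eqref{5.2} and \eqref{5.7} we have
\begin{equation}
\label{5.11}
0\le X(c,k)\le\frac{\pi M^2}{2(1+c)^2k},\qquad 0\le Y(c,k)\le\frac{\pi M^2}{2(1+c)k^2}.
\end{equation}
We integrate \eqref{5.10} over $0\le c\le c_1$, $k_0\le k\le k_1$, and $|s|\le s_1$, where $k_0>0$, and we let $s_1\to+\infty$. By Proposition~\ref{proposition5.1}(b) the term with $\xi A$ drops out, and we are left with
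\begin{equation*}
\int_{k_0}^{k_1}dk\,[Y(0,k)-Y(c_1,k)]=\int_0^{c_1}dc\,[X(c,k_0)-X(c,k_1)].
\end{equation*}
Letting first $c_1\to+\infty$ and then $k_1\to+\infty$, and using \eqref{5.11}, we obtain
\begin{equation*}
\int_{k_0}^\infty dk\,Y(0,k)=\int_0^\infty dc\,X(c,k_0).
\end{equation*}
At $c=0$ we have $\eta=k\,m(s,k)$, and so by \eqref{4.2} and \eqref{5.6} the left-hand side is $\pi L(k_0)/2$. For every $c$ we have $\eta=k\,\zeta(c,s,k)$, and so by \eqref{5.6} the last equality is \eqref{5.4} with $k=k_0$.
\end{proof}

For complex $k$ the real part of the integrand in \eqref{5.4} need not have a fixed sign. The next proposition gives a sign to its integral over $s$.

\begin{proposition}
\label{proposition5.3}
Let $\Theta$, $w_1$, and $w_2$ be analytic in a neighborhood of the closed upper half plane. Assume that $\Theta(0)=\Theta'(0)=0$. Assume also that, in the closed upper half plane, the functions $\Theta'$, $w_1$, and $w_2$ have nonnegative imaginary parts and that $w_1$ and $w_2$ are $O(1/|z|)$ as $|z|\to\infty$. Then
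\begin{equation*}
\re\int_{\bR}ds\,\Theta\big(w_1(s)-\overline{w_2(s)}\big)\le0.
\end{equation*}
\end{proposition}

\begin{proof}
For real $y_1$ and $y_2$ let $U(y_1+iy_2):=-\re\Theta(y_1+i|y_2|)$. For $y_2>0$ we have $\partial U/\partial y_2=\im\Theta'\ge0$. This has two consequences.

First, $U$ is a nondecreasing function of $|y_2|$. The numbers $w_1-\overline{w_2}$ and $w_1-w_2$ have the same real part, and $\im w_1+\im w_2\ge|\im w_1-\im w_2|$. Hence
\begin{equation}
\label{5.12}
-\re\Theta(w_1-\overline{w_2})=U(w_1-\overline{w_2})\ge U(w_1-w_2).
\end{equation}

Second, $U$ is subharmonic in $\bC$. Indeed, it is continuous, it is harmonic off the real axis, and its distributional Laplacian is the nonnegative measure $2\im\Theta'(y_1)\,dy_1$ on the real axis. Therefore $W(z):=U(w_1(z)-w_2(z))$ is subharmonic in $\bCp$ and continuous up to the boundary. It is $O(|z|^{-2})$ at infinity because $\Theta$ vanishes to second order at the origin. By the maximum principle, $W$ does not exceed its Poisson integral, so that
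\begin{equation*}
\pi y\,W(iy)\le\int_{\bR}ds\,\frac{y^2}{s^2+y^2}\,W(s),\qquad y>0.
\end{equation*}
Letting $y\to+\infty$ we get $\int_{\bR}ds\,W(s)\ge0$. The assertion now follows from \eqref{5.12}.
\end{proof}

We can now establish the property of $L$ announced at the beginning of the section.

\begin{theorem}
\label{theorem5.4}
The function $L$ extends analytically to the half plane $\re k>0$, and there we have $\re L(k)\ge0$.
\end{theorem}

\begin{proof}
Let $\re k>0$. The numbers $\beta:=2ik$ and $z_0:=i(1+c)k$ lie in $\bCp$, and so does $-\overline{z_0}$. The function $\zeta$ in \eqref{5.5} is analytic in $k$, and by partial fractions we have
\begin{equation}
\label{5.13}
\beta\,\zeta(c,s,k)=w_1(s)-\overline{w_2(s)},\qquad
w_1(z):=w(c,z+z_0),\quad w_2(z):=w(c,z-\overline{z_0}).
\end{equation}
In particular $\beta\zeta\in\bCp$. Hence
\begin{equation*}
|1+\theta\zeta|=\frac{|\beta+\theta\beta\zeta|}{|\beta|}\ge\frac{\re k}{|k|},\qquad0\le\theta\le1,
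\end{equation*}
and $\zeta$ does not lie in $(-\infty,-1]$.

Let $k$ range over a compact subset of the right half plane, and let $C$ denote constants depending only on that subset. By \eqref{5.3} we have $|\Psi(c,\zeta)|\le C(1+c)^2|\zeta|^2$. Since $k^2$ stays away from $(-\infty,0]$, from \eqref{5.5} we have $|\zeta|\le C\im w(c,s+i(1+c))$. Thus the integrand in \eqref{5.4} is dominated by
\begin{equation*}
\frac{C}{1+c}\,[\im w(c,s+i(1+c))]^2,
\end{equation*}
which is integrable in $(c,s)$ by \eqref{5.2}. Consequently, the right-hand side of \eqref{5.4} is the analytic extension of $L$.

To determine the sign, we fix $c$ and $k$ and let $\Theta(\delta):=\beta^2\,\Psi(c,\delta/\beta)$. This function is analytic off the ray $\{-y\beta:y\ge1\}$, which lies in the lower half plane. It satisfies $\Theta(0)=\Theta'(0)=0$ and $\Theta''(\delta)=(c+\beta/(\beta+\delta))^2$. By integrating, for $\delta\in\bCp$ we obtain
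\begin{equation*}
\Theta'(\delta)=c^2\delta+2c\int_0^1d\theta\left(\frac1\delta+\frac\theta\beta\right)^{-1}+\left(\frac1\delta+\frac1\beta\right)^{-1}.
\end{equation*}
Since $1/\delta$ and $1/\beta$ lie in the lower half plane, each of the three terms has a nonnegative imaginary part. By continuity, $\im\Theta'\ge0$ on the real axis as well. In view of Proposition~\ref{proposition5.1}(b), we may apply Proposition~\ref{proposition5.3} to $\Theta$ and the functions in \eqref{5.13}. Since $k^2=-\beta^2/4$, we get
\begin{equation*}
\re\left[k^2\int_{\bR}ds\,\Psi(c,\zeta(c,s,k))\right]=-\frac14\re\int_{\bR}ds\,\Theta\big(w_1(s)-\overline{w_2(s)}\big)\ge0.
\end{equation*}
This holds for every $c\ge0$, and hence \eqref{5.4} gives $\re L(k)\ge0$.
\end{proof}

The next theorem is the pointwise bound on which all our results rest.

\begin{theorem}
\label{theorem5.5}
For every positive measure $\sigma$ with compact support and finite mass $M$, we have
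\begin{equation*}
\rho(a)\ge M\,(a-M)_+,\qquad a>0.
\end{equation*}
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem5.4}, the function $iL(-iz)$ is analytic and has a nonnegative imaginary part in $\bCp$. By Proposition~\ref{proposition4.1}(c) and the Herglotz representation theorem, it equals $\int d\chi(r)/(r-z)$ for a positive measure $\chi$ on $\bR$ with the mass $M^2/2$. Since $L(k)$ is real for $k>0$, we get
\begin{equation}
\label{5.14}
L(k)=\int d\chi(r)\,\frac{k}{k^2+r^2},\qquad k>0.
\end{equation}
Let $q(r,a):=2|r|/\sqrt{r^2-a}$ for $0<a<r^2$, and let $q(r,a):=0$ otherwise. An elementary integration gives
\begin{equation*}
\frac{k}{k^2+r^2}=\frac1k-\frac14\int_0^\infty\frac{da\,q(r,a)}{(a+k^2)^{3/2}},
\end{equation*}
and hence
\begin{equation}
\label{5.15}
\frac1k\,\frac{d}{dk}\,\frac{k}{k^2+r^2}=-\frac{1}{k^3}+\cS[q(r,\cdot)](k).
\end{equation}
Let $Q(a):=\int d\chi(r)\,q(r,a)$, which is nonnegative. From Proposition~\ref{proposition4.1}(a), (c) and from \eqref{5.14} and \eqref{5.15} we obtain
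\begin{equation*}
\cS[\rho](k)=\frac Mk+\frac{L'(k)}{k}=\frac Mk-\frac{M^2}{2k^3}+\cS[Q](k).
\end{equation*}
By \eqref{4.1}, this says that the nonnegative functions $\rho(a)+M^2$ and $Ma+Q(a)$ have the same finite transform. They are therefore equal almost everywhere, and so $\rho(a)\ge M(a-M)$ almost everywhere. Since $\rho$ is continuous and nonnegative, the theorem follows.
\end{proof}

\section{The bounds on the moments}
\label{section6}

We return to Cases~I and II of Section~\ref{section3}. The value that an average would have if the solitons did not overlap is denoted by
\begin{equation*}
\sep{F(u)}:=\int dn(\kappa)\int_{\bR}dx\,F(u_\kappa(x)).
\end{equation*}
In Case~I we have $\av{u^p}=\mu_p$ and $\sep{u^p}=\mu_p^{\rm sep}$. The substitution $b=\kappa\tanh(\kappa x)$ gives $u_\kappa=2(\kappa^2-b^2)$ and $u_\kappa\,dx=2\,db$. Hence
\begin{equation}
\label{6.1}
\sep{u\,f(u)}=2\int dn(\kappa)\int_{-\kappa}^\kappa db\,f(2\kappa^2-2b^2).
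\end{equation}
We let $u\,f(u):=0$ where $u=0$. By \eqref{6.1}, Proposition~\ref{proposition3.1}(b) states that
\begin{equation}
\label{6.2}
\av u=\sep u,\qquad\av{u^2}=\sep{u^2}.
\end{equation}

The following theorem is our main result.

\begin{theorem}
\label{theorem6.1}
Let $u$ be a multisoliton as in Case~I or a soliton gas as in Case~II, and let $n$ be its density of states.
\begin{enumerate}
\item For every $a\ge0$ we have the reverse Lieb--Thirring inequality
\begin{equation}
\label{6.3}
\av{u\,(u-2a)_+}\le\sep{u\,(u-2a)_+}=\frac{16}{3}\int dn(\kappa)\,(\kappa^2-a)_+^{3/2}.
\end{equation}
\item For every convex function $f$ on $(0,+\infty)$ we have
\begin{equation}
\label{6.4}
\av{u\,f(u)}\le\sep{u\,f(u)},
\end{equation}
where the value $+\infty$ is allowed.
\item In Case~I with $N\ge2$, the inequality \eqref{6.4} is strict whenever $f$ is strictly convex and the right-hand side is finite.
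\end{enumerate}
\end{theorem}

\begin{proof}
For $a\ge0$ let
\begin{equation*}
\Delta(a):=\sep{u\,(2a-u)_+}-\av{u\,(2a-u)_+}.
\end{equation*}
This function is continuous, and $\Delta(0)=0$. By \eqref{4.3} and \eqref{6.1}, its first term is $4\av{\rho(a)}$. Since $M=u/2$, we have
\begin{equation}
\label{6.5}
\Delta(a)=4\av{\rho(a)-M(a-M)_+},
\end{equation}
which is nonnegative by Theorem~\ref{theorem5.5}. We have $u(u-2a)_+=u(2a-u)_++u^2-2au$, and so \eqref{6.2} gives
\begin{equation}
\label{6.6}
\Delta(a)=\sep{u\,(u-2a)_+}-\av{u\,(u-2a)_+}.
\end{equation}
This proves the inequality in \eqref{6.3}, and the equality there follows from \eqref{6.1}.

For (b), we fix $y_0>2R^2$. There are constants $f_0$ and $f_1$ and a positive measure $\vartheta$, namely the distributional second derivative of $f$, such that
\begin{equation*}
f(u)=f_0+f_1u+\int_{(0,y_0)}d\vartheta(y)\,(y-u)_+,\qquad0<u<y_0.
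\end{equation*}
By \eqref{6.2} and Tonelli's theorem we get
\begin{equation}
\label{6.7}
\sep{u\,f(u)}=\av{u\,f(u)}+\int_{(0,y_0)}d\vartheta(y)\,\Delta(y/2),
\end{equation}
which proves (b).

Under the assumptions of (c), Proposition~\ref{proposition2.1}(c) shows that no $\sigma_x$ is a point mass. From \eqref{4.1}, \eqref{6.5}, and Proposition~\ref{proposition4.1}(a), (b) we obtain
\begin{equation*}
\cS[\Delta](k)=4\av{\Phi(k)-\frac{M}{\sqrt{M+k^2}}}>0.
\end{equation*}
By \eqref{6.6} we have $\Delta(a)=0$ for $a\ge R^2$. Hence $\Delta$ is positive on some open subinterval of $(0,R^2)$. When $f$ is strictly convex, $\vartheta$ gives positive mass to every open interval. Thus the last term in \eqref{6.7} is positive, and (c) is proved.
\end{proof}

For the bounds in the opposite direction we use the sharp Lieb--Thirring inequality \cite{GGKM1974,LT1976}. It states that, for a nonnegative $V\in L^2(\bR)$, the negative eigenvalues $\lambda_j$ of $-d^2/dx^2-V$ satisfy $\sum_j|\lambda_j|^{3/2}\le\frac{3}{16}\int_{\bR}dx\,V^2$. It implies that
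\begin{equation}
\label{6.8}
\frac{16}{3}\int dn(\kappa)\,(\kappa^2-a)_+^{3/2}\le\av{(u-a)_+^2},\qquad a\ge0.
\end{equation}
In Case~I this follows from the min-max principle with $V=(u-a)_+$. In Case~II we compare in the same way the Dirichlet eigenvalues of $-d^2/dx^2-u+a$ on $(0,\ell)$ with the eigenvalues for the potential $V$ equal to $(u-a)_+$ on $(0,\ell)$ and to zero elsewhere. We then divide by $\ell$ and let $\ell\to+\infty$, using the definition of $\mathcal N$ and the ergodic theorem. Together, \eqref{6.3} and \eqref{6.8} give \eqref{1.3}.

The next theorem contains the bounds on the moments of all orders.

\begin{theorem}
\label{theorem6.2}
Let $u$ be a multisoliton as in Case~I or a soliton gas as in Case~II.
\begin{enumerate}
\item If $0<p\le1$ or $p\ge2$, then $\ p\,2^{1-p}\sep{u^p}\le\av{u^p}\le\sep{u^p}$.
\item If $1\le p\le2$, then $\ \sep{u^p}\le\av{u^p}\le p\,2^{1-p}\sep{u^p}$.
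\item In Case~I with $p\ne1,2$, we have $\av{u^p}=\sep{u^p}$ if and only if $N=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p=1$ and $p=2$ the assertions reduce to \eqref{6.2}, and so we exclude those values. The function $u^{p-1}$ is strictly convex when $p<1$ or $p>2$, and it is strictly concave when $1<p<2$. Theorem~\ref{theorem6.1} with $f(u)=\pm u^{p-1}$ therefore gives (c) and the two inequalities with the constant $1$.

For the other two inequalities, let $\Pi(a,u)$ be $0$ if $p>2$, $u^2$ if $1<p<2$, and $u^2-2au$ if $0<p<1$. By \eqref{6.2}, the equality in \eqref{6.3}, and \eqref{6.8}, we have
\begin{equation}
\label{6.9}
\sep{u\,(u-2a)_+-\Pi(a,u)}\le\av{(u-a)_+^2-\Pi(a,u)}.
\end{equation}
In each of the three ranges of $p$, a direct integration gives
\begin{align*}
\int_0^\infty da\,a^{p-3}\left[u\,(u-2a)_+-\Pi(a,u)\right]&=\frac{2^{2-p}\,u^p}{(p-1)(p-2)},\\
\int_0^\infty da\,a^{p-3}\left[(u-a)_+^2-\Pi(a,u)\right]&=\frac{2\,u^p}{p\,(p-1)(p-2)},
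\end{align*}
and neither integrand changes sign. We multiply \eqref{6.9} by $a^{p-3}$, integrate over $a$, and use Tonelli's theorem. Taking the sign of $(p-1)(p-2)$ into account, we obtain the remaining inequalities in (a) and (b).
\end{proof}

In the following remark we write out some of these bounds for a gas.

\begin{remark}
\label{remark6.3}
For a soliton gas of any density, Theorem~\ref{theorem6.2} with $p=3$ and $p=4$ gives
\begin{equation*}
\frac{32}{5}\int dn\,\kappa^5\le\av{u^3}\le\frac{128}{15}\int dn\,\kappa^5,\qquad
\frac{256}{35}\int dn\,\kappa^7\le\av{u^4}\le\frac{512}{35}\int dn\,\kappa^7.
\end{equation*}
The upper bounds are the values for a gas of nonoverlapping solitons. Since the mean and the variance are fixed by \eqref{6.2}, the skewness of a nonconstant gas never exceeds the skewness computed by neglecting the overlaps. From \eqref{6.3} and Chebyshev's inequality we also get a bound on the probability of a large wave, namely
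\begin{equation*}
\mathbb P\left(u(0)\ge y\right)\le\frac{16}{3y\,(y-2a)}\int dn(\kappa)\,(\kappa^2-a)_+^{3/2},\qquad0\le2a<y.
\end{equation*}
Only the solitons with amplitudes larger than $2a$ contribute to this bound. For a multisoliton the same expression bounds the length of the set where $u\ge y$.
\end{remark}

We conclude by showing that the constants are optimal.

\begin{example}
\label{example6.4}
For a single soliton, \eqref{6.3} and \eqref{6.4} are equalities, and $\mu_p=\mu_p^{\rm sep}$. At the other extreme, consider the reflectionless potential $u(x)=N(N+1)\sech^2x$, for which $\kappa_j=j$ with $1\le j\le N$. As noted in \cite{ST2022} for integer $p$, we have
\begin{equation*}
\frac{\mu_p}{\mu_p^{\rm sep}}=\frac{N^p(N+1)^p}{2^p\sum_{j=1}^Nj^{2p-1}}\to p\,2^{1-p},\qquad N\to+\infty,
\end{equation*}
and this holds for every $p>0$. Hence no constant in Theorem~\ref{theorem6.2} can be improved in the class of multisolitons.

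For $N=2$ and $a=1$, the three members of \eqref{1.3} are
\begin{equation*}
32\sqrt{2/3}\approx26.13,\qquad16\sqrt3\approx27.71,\qquad
28\sqrt{5/6}+2\tanh^{-1}\sqrt{5/6}\approx28.65.
\end{equation*}
\end{example}

\end{document}
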